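\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{xcolor}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\definecolor{DefBlue}{rgb}{0,0.3,0.8}
\hypersetup{colorlinks=true,citecolor=DefBlue,linkcolor=DefBlue,urlcolor=DefBlue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Row}{\mathrm{Row}}
\newcommand{\Ech}{\operatorname{Ech}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Pop}{\mathrm{Pop}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
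\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\idim}{\operatorname{idim}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dfn}[1]{\textcolor{DefBlue}{\emph{#1}}}

\begin{document}

\title{Rowmotion and the Serre Functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama and Marczinzik characterized the finite distributive lattices by the Auslander regularity of their incidence algebras, and they recovered rowmotion from projective resolutions. We prove the corresponding theorems for semidistributive lattices and for congruence uniform lattices. Call an indecomposable injective module and an indecomposable projective module \emph{linked} if each occurs in the minimal resolution of the other. A lattice is semidistributive if and only if linking is a bijection, and this bijection is then rowmotion. Equivalently, the entrywise product $C^\top\circ C^{-1}$ formed from the Coxeter matrix $C$ is a permutation matrix. A lattice is congruence uniform if and only if its Serre functor is a perverse equivalence, or equivalently, $C$ becomes triangular after its rows and columns are permuted. We also recover the congruence lattice of an arbitrary finite lattice from $C$, and we show that echelonmotion on an arbitrary finite poset respects every block triangular form of $C$. Finally, linking specializes to the Auslander--Reiten bijection of an Auslander-regular algebra and to Ringel's bijection for a linear Nakayama algebra.
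\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Rowmotion and Homological Algebra}
Rowmotion is a bijection $\Row_L\colon L\to L$ that was first studied on distributive lattices. Barnard \cite{B19} extended it to semidistributive lattices. Between these two families lie the \emph{congruence uniform} lattices. These are the finite bounded homomorphic images of free lattices, or equivalently, the lattices obtained from a point by repeatedly doubling intervals \cite{Day79}. They include the weak orders of finite Coxeter groups \cite{CLM04}, their quotients (such as Tamari and Cambrian lattices), and all finite lattices of torsion classes \cite{DIRRT}.

For distributive lattices, rowmotion has a homological explanation. Iyama and Marczinzik \cite{IM} proved that a lattice is distributive exactly when its incidence algebra is Auslander-regular. In that case, the minimal projective resolution of the injective module at $\Row_L(y)$ ends with the projective module at $y$. This theorem has two consequences for the Coxeter matrix $C$. Marczinzik, Thomas, and Y\i ld\i r\i m \cite{MTY} showed that the product of $C$ with the permutation matrix of rowmotion is an involution. Kl\'asz, Marczinzik, and Thomas \cite{KMT} showed that a lattice, ordered by a linear extension, is distributive exactly when $C$ is a permutation matrix times an upper-triangular matrix.

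Defant, Jiang, Marczinzik, Segovia, Speyer, Thomas, and Williams \cite{DJMSSTW} took the first step beyond the distributive case. They used the Bruhat decomposition of the Cartan matrix to attach a bijection $\Ech_\sigma$, called \emph{echelonmotion}, to each linear extension $\sigma$ of a poset. They proved that a lattice is semidistributive exactly when $\Ech_\sigma$ does not depend on $\sigma$, and that $\Ech_\sigma$ is then rowmotion. Their two conjectures have since been proved, one by Kl\'asz, Kleinau, and Marczinzik \cite{KKM} and the other in \cite{Def26}. In a different direction, Kleinau \cite{Kle26} proved that the Serre functor of a Cambrian lattice is periodic up to shift.

These results do not say what replaces Auslander regularity once distributivity is dropped. We answer that question for both semidistributive and congruence uniform lattices.

\subsection{Linking}
Fix a field $K$, and let $A$ be a finite-dimensional $K$-algebra of finite global dimension given by a quiver with admissible relations. Write $S_x$, $P_x$, and $I_x$ for the simple, indecomposable projective, and indecomposable injective modules at a vertex $x$. Let $W$ be the \dfn{Cartan matrix}, whose column $y$ is the dimension vector of $P_y$. The \dfn{Coxeter matrix} is $C=-W^{-1}W^\top$.

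\begin{definition}\label{def:link}
We say $I_x$ and $P_y$ are \dfn{linked} if $P_y$ is a summand of a term in the minimal projective resolution of $I_x$ and $I_x$ is a summand of a term in the minimal injective coresolution of $P_y$. We say $A$ is \dfn{reciprocal} if each $I_x$ is linked with exactly one $P_y$. The \dfn{linking matrix} of $A$ is the entrywise product
\[\Lambda=C^\top\circ C^{-1}.\]
\end{definition}

The linking matrix is an integer matrix whose rows and columns all sum to $1$, and it counts links with signs (\cref{lem:euler}). The operation that produces it from $C$ is known in control theory as Bristol's \emph{relative gain array} \cite{Bri66,JS86}. We apply all of these terms to a poset $R$ through its incidence algebra $KR$. Thus, every poset has a linking matrix, and no linear extension is needed to define it.

\begin{example}\label{exam:pentagon}
Let $L$ be the pentagon, with maximal chains $0<a<b<1$ and $0<c<1$. The terms of the minimal resolutions and coresolutions, listed by increasing degree, are as follows.
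\[
\begin{array}{c|lcc|l}
I_1 & \underline{P_0} &\qquad& P_0 & \underline{I_1}\\[2pt]
I_c & P_0,\ \underline{P_a} && P_a & I_1,\ \underline{I_c}\\[2pt]
I_b & P_0,\ \underline{P_c} && P_c & I_1,\ \underline{I_b}\\[2pt]
I_0 & P_0,\ P_a\oplus P_c,\ \underline{P_1} && P_1 & I_1,\ I_b\oplus I_c,\ \underline{I_0}\\[2pt]
I_a & P_0,\ \underline{P_b}\oplus P_c,\ P_1 && P_b & I_1,\ \underline{I_a}\oplus I_c,\ I_0
\end{array}
\]
The resolutions of $I_0$ and $I_a$ both end with $P_1$, so taking last terms does not give a bijection. The links are underlined. They give the bijection $0\mapsto1\mapsto0$, $a\mapsto c\mapsto b\mapsto a$, which is rowmotion.
\end{example}

\subsection{Main Results}
\emph{Every poset and lattice below is finite.}

For a semidistributive lattice $L$, let $\rho$ be the permutation matrix with a $1$ in row $\Row_L(y)$ and column $y$ for each $y\in L$. Our first theorem is a homological characterization of semidistributivity, together with a closed formula for rowmotion.

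\begin{theorem}\label{thm:SD}
The following are equivalent for a lattice $L$.
\begin{enumerate}
\item[\emph{(a)}] $L$ is semidistributive.
\item[\emph{(b)}] $KL$ is reciprocal.
\item[\emph{(c)}] The linking matrix of $L$ is a permutation matrix.
\end{enumerate}
If these conditions hold, then $I_x$ and $P_y$ are linked if and only if $x=\Row_L(y)$, and
\[\rho=C^\top\circ C^{-1}.\]
\end{theorem}

Let $\nu$ be the \dfn{Serre functor} of the bounded derived category of $A$, which is the derived Nakayama functor. Following Chuang and Rouquier (see \cite{CR13}), we say $\nu$ is \dfn{perverse} if the vertices have two enumerations $x_1,\ldots,x_n$ and $y_1,\ldots,y_n$ with the following property: for every $i$, the total cohomology of $\nu S_{x_i}$ has $S_{y_i}$ as a composition factor exactly once, and its other composition factors are of the form $S_{y_k}$ with $k>i$. We say a square matrix is \dfn{essentially triangular} if it can be made triangular by permuting its rows and its columns independently.

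\begin{theorem}\label{thm:CU}
The following are equivalent for a lattice $L$.
\begin{enumerate}
\item[\emph{(a)}] $L$ is congruence uniform.
\item[\emph{(b)}] The Serre functor of $KL$ is perverse.
\item[\emph{(c)}] The Coxeter matrix of $L$ is essentially triangular.
\end{enumerate}
If these conditions hold, then the enumerations in \emph{(b)} satisfy $x_i=\Row_L(y_i)$, and $S_{y_i}$ occurs in $\nu S_{x_i}$ in cohomological degree $-d$, where $d$ is the number of elements covered by $y_i$. Moreover, $\rho C$ is upper-triangular with diagonal entries $\pm1$ when $L$ is listed in a forcing-lexicographic order (\cref{def:lex}).
\end{theorem}

The last statement gives a Bruhat factorization $C=\rho^{-1}(\rho C)$ whose first triangular factor is the identity. This answers \cite[Question~8.3]{DJMSSTW} for congruence uniform lattices, provided that one replaces linear extensions with forcing-lexicographic orders. By (c), no other lattice has a factorization of this form in any order. It also follows that $(\rho C)^2$ is unipotent when $L$ is congruence uniform. The stronger identity from \cite{MTY} characterizes distributivity.

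\begin{theorem}\label{thm:involution}
A semidistributive lattice is distributive if and only if $(\rho C)^2$ is the identity matrix.
\end{theorem}

One direction of \cref{thm:CU} comes from a statement about all lattices. A \dfn{Coxeter pair} of a poset $R$ is a pair $(X,Y)$ of subsets of $R$ such that $|X|=|Y|$ and $C_{y,x}=0$ for all $x\in X$ and $y\notin Y$. Coxeter pairs record the block triangular forms of $C$. Let $\JJ_L$ be the set of join-irreducible elements of a lattice $L$.

\begin{theorem}\label{thm:congruence}
Let $L$ be any lattice. A subset of $\JJ_L$ is the set of join-irreducible elements left uncontracted by some congruence if and only if it equals $Y\cap\JJ_L$ for some Coxeter pair $(X,Y)$. Hence, these intersections, ordered by reverse inclusion, form a lattice isomorphic to the congruence lattice of $L$.
\end{theorem}

Coxeter pairs also control echelonmotion. A poset is \dfn{echelon-independent} if all of its linear extensions give the same echelonmotion.

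\begin{theorem}\label{thm:posets}
Let $R$ be a poset.
\begin{enumerate}
\item[\emph{(a)}] We have $\Ech_\sigma(Y)=X$ for every Coxeter pair $(X,Y)$ and every linear extension $\sigma$.
\item[\emph{(b)}] If $C$ is essentially triangular, then $R$ is echelon-independent, and $\Lambda$ is the permutation matrix of echelonmotion.
\item[\emph{(c)}] If $R$ is connected and $\Lambda$ is a permutation matrix, then $R$ is bounded, and its MacNeille completion is semidistributive. If, in addition, $C$ is essentially triangular, then the completion is congruence uniform.
\end{enumerate}
\end{theorem}

Auslander-regular posets have essentially triangular Coxeter matrices \cite{KMT}, so part (b) extends the echelon-independence of these posets proved in \cite{KKM}. We do not obtain a classification of all echelon-independent posets.

Finally, linking gives a single rule for two other homological bijections. We recall their definitions in \cref{sec:algebras}.

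\begin{theorem}\label{thm:algebras}
Auslander-regular algebras are reciprocal, and linking is the Auslander--Reiten bijection. Linear Nakayama algebras are reciprocal, and linking is Ringel's homological bijection.
\end{theorem}

\subsection{Outline}
We fix notation and recall the lattice theory we need in \cref{sec:background}. \cref{sec:basics} computes enough of the resolutions to detect links. We prove \cref{thm:SD,thm:involution} in \cref{sec:SD}, \cref{thm:CU,thm:congruence} in \cref{sec:CU}, \cref{thm:posets} in \cref{sec:posets}, and \cref{thm:algebras} in \cref{sec:algebras}. \cref{sec:conclusion} lists open questions.

\section{Background}\label{sec:background}

Let $R$ be a poset. For $x\in R$, let $\Delta(x)=\{z\in R:z\leq x\}$ and $\nabla(x)=\{z\in R:z\geq x\}$. Write $\Cov^\downarrow(x)$ and $\Cov^\uparrow(x)$ for the sets of lower covers and upper covers of $x$. We call $R$ \dfn{bounded} if it has a least element $\hat0$ and a greatest element $\hat1$.

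We view $KR$-modules as functors from $R$ to finite-dimensional vector spaces. The module $P_y$ is $K$ on $\nabla(y)$, the module $I_x$ is $K$ on $\Delta(x)$, and both are zero elsewhere. Their structure maps between nonzero spaces are identities. Thus, $W_{z,y}$ is $1$ if $z\geq y$ and $0$ otherwise. The space $\Hom(I_x,I_z)$ is spanned by the restriction map if $z\leq x$, and it is zero otherwise. Vector space duality identifies injective coresolutions over $R$ with projective resolutions over the dual poset. This is what we use whenever we argue by duality.

List $R$ according to a linear extension $\sigma$. There is exactly one permutation matrix $\Pi$ such that $W=B_1\Pi B_2$ for some invertible upper-triangular complex matrices $B_1$ and $B_2$. \dfn{Echelonmotion} is defined by declaring that $\Ech_\sigma(y)=x$ if $\Pi_{x,y}=1$.

Let $L$ be a lattice. Each $j\in\JJ_L$ has a unique lower cover $j_*$. Let $\MM_L$ be the set of meet-irreducible elements; each $m\in\MM_L$ has a unique upper cover $m^*$. If $L$ is the MacNeille completion of $R$, then $\JJ_L$ and $\MM_L$ lie in $R$, because every element of $L$ is both a join and a meet of elements of $R$. We use the \dfn{arrow relations} of \cite{GW99}. For $j\in\JJ_L$ and $m\in\MM_L$ with $j\not\leq m$, write
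\[j\swarrow m\ \text{ if }j_*\leq m,\qquad j\nearrow m\ \text{ if }j\leq m^*,\qquad j\leftrightarrow m\ \text{ if both hold}.\]
The lattice $L$ is \dfn{meet-semidistributive} if $x\wedge y=x\wedge z$ always implies $x\wedge(y\vee z)=x\wedge y$. It is \dfn{semidistributive} if both $L$ and its dual are meet-semidistributive. The next lemma is standard.

\begin{lemma}\label{lem:arrows}
Let $L$ be a lattice.
\begin{enumerate}
\item[\emph{(a)}] If $j\in\JJ_L$ and $j\not\leq z$, then $j\nearrow m$ for some $m\geq z$. Dually, if $m\in\MM_L$ and $z\not\leq m$, then $j\swarrow m$ for some $j\leq z$.
\item[\emph{(b)}] Every $j\in\JJ_L$ and every $m\in\MM_L$ has at least one partner under $\leftrightarrow$. The lattice is semidistributive if and only if these partners are all unique.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $m$ be maximal subject to $m\geq z$ and $m\not\geq j$. Then $m\neq\hat1$, and every upper cover of $m$ lies above $j$. Two distinct upper covers would have meet $m$, so there is only one.

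For (b), the same argument shows that the maximal elements of $\{w\in L:w\wedge j=j_*\}$ are precisely the elements $m$ with $j\leftrightarrow m$. By \cite[Theorem~2.56]{FJN}, $L$ is meet-semidistributive if and only if each of these sets has a maximum. Now apply duality.
\end{proof}

Suppose $L$ is semidistributive. Then $\leftrightarrow$ is the graph of a bijection $\kappa\colon\JJ_L\to\MM_L$. Given a cover $c\lessdot y$, let $j$ be the least element with $j\vee c=y$, and let $m$ be the greatest element with $m\wedge y=c$. Every element strictly below $j$ is below $c$, so $j\in\JJ_L$ and $j_*\leq c$. Dually, $m\in\MM_L$ and $y\leq m^*$. Since $j\not\leq m$, we get $m=\kappa(j)$. We call $j$ the \dfn{label} of the cover and denote it by $j_{c,y}$. Let
\[\DD(y)=\{j_{c,y}:c\in\Cov^\downarrow(y)\}\quad\text{and}\quad\UU(x)=\{j_{x,c}:c\in\Cov^\uparrow(x)\}.\]
The join of $\DD(y)$ lies below $y$ and below none of its lower covers. Together with the dual statement, this gives
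\begin{equation}\label{eq:canonical}
y=\bigvee\DD(y)\quad\text{and}\quad x=\bigwedge\kappa(\UU(x)).
\end{equation}
Barnard \cite{B19} proved that for each $y\in L$, there is a unique element $\Row_L(y)$ with
\[\UU(\Row_L(y))=\DD(y),\]
and that $\Row_L$ is a bijection. This is \dfn{rowmotion}.

A \dfn{congruence} of a lattice $L$ is an equivalence relation compatible with meets and joins. Its classes are intervals. The congruences form a lattice $\Con(L)$ under inclusion. A congruence \dfn{contracts} $j\in\JJ_L$ if it identifies $j$ with $j_*$, and we write $\con(j)$ for the smallest congruence that does so. We use the same language for $m\in\MM_L$ and the cover $m\lessdot m^*$. We have $\theta\subseteq\theta'$ if and only if $\theta'$ contracts every join-irreducible element that $\theta$ contracts. If $j\leftrightarrow m$, then $j\wedge m=j_*$ and $j\vee m=m^*$, so $\con(j)=\con(m)$.

The lattice $L$ is \dfn{congruence uniform} if $\con$ is injective on $\JJ_L$ and injective on $\MM_L$; see \cite{Day79} and \cite[Chapter~II]{FJN}. By \cref{lem:arrows}(b), such a lattice is semidistributive.

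\section{Basics of Linking}\label{sec:basics}

Let $A$ be as in \cref{def:link}. The multiplicity of $P_y$ in degree $i$ of the minimal projective resolution of $I_x$ is $\dim\Ext^i(I_x,S_y)$. The multiplicity of $I_x$ in degree $i$ of the minimal injective coresolution of $P_y$ is $\dim\Ext^i(S_x,P_y)$. By Serre duality, the latter number is also a composition multiplicity:
\begin{equation}\label{eq:serre}
[H^{-i}(\nu S_x):S_y]=\dim\Hom(P_y,\nu S_x[-i])=\dim\Ext^i(S_x,P_y).
\end{equation}
Define
\[\alpha(x,y)=\sum_i(-1)^i\dim\Ext^i(I_x,S_y)\quad\text{and}\quad\gamma(x,y)=\sum_i(-1)^i\dim\Ext^i(S_x,P_y).\]
Writing $[M]$ for the dimension vector of $M$, we have
\begin{equation}\label{eq:expand}
[I_x]=\sum_y\alpha(x,y)[P_y]\quad\text{and}\quad[P_y]=\sum_x\gamma(x,y)[I_x].
\end{equation}
The columns of $W^\top$ are the vectors $[I_x]$, so $\alpha(x,y)=-C_{y,x}$ and $\gamma(x,y)=-(C^{-1})_{x,y}$.

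\begin{lemma}\label{lem:euler}
We have $\Lambda_{x,y}=\alpha(x,y)\gamma(x,y)$, and this entry is zero unless $I_x$ and $P_y$ are linked. Every row and column of $\Lambda$ sums to $1$. If $A$ is reciprocal, then linking is a bijection, and $\Lambda$ is its permutation matrix.
\end{lemma}
\begin{proof}
The first sentence follows from the preceding discussion. The row sums and column sums of $\Lambda$ are the diagonal entries of $C^{-1}C$ and $CC^{-1}$. If $A$ is reciprocal, then each row therefore has a $1$ at the linked position and zeros elsewhere. The column sums force these positions to lie in distinct columns.
\end{proof}

\begin{lemma}\label{lem:triangular}
The matrix $C$ is essentially triangular if and only if the vertices have enumerations $x_1,\ldots,x_n$ and $y_1,\ldots,y_n$ such that
\begin{equation}\label{eq:triangular}
\alpha(x_i,y_k)=0\ \text{ for }k>i\qquad\text{and}\qquad\gamma(x_i,y_k)=0\ \text{ for }k<i.
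\end{equation}
Either of these two conditions implies the other. When they hold, $\Lambda$ is the permutation matrix with a $1$ in each position $(x_i,y_i)$.
\end{lemma}
\begin{proof}
The inverse of an upper-triangular matrix is upper-triangular, and their diagonal entries are mutually inverse.
\end{proof}

For posets, the arrow relations are visible in $\alpha$ and $\gamma$.

\begin{lemma}\label{lem:arrow_entries}
Let $R$ be a bounded poset with MacNeille completion $L$. Let $j\in\JJ_L$ and $m\in\MM_L$, and compute $\alpha$, $\gamma$, and $\Lambda$ over $KR$. If $j\leq m$, then $\alpha(m,j)=0$. If $j\swarrow m$, then $\alpha(m,j)=-1$. If $j\nearrow m$, then $\gamma(m,j)=-1$. In particular, $\Lambda_{m,j}=1$ if $j\leftrightarrow m$.
\end{lemma}
\begin{proof}
Let $\mu$ be the M\"obius function of $R$. M\"obius inversion in \eqref{eq:expand} gives
\begin{equation}\label{eq:mobius}
\alpha(x,y)=\sum_{z\in\Delta(x)\cap\Delta(y)}\mu(z,y)\quad\text{and}\quad\gamma(x,y)=\sum_{z\in\nabla(x)\cap\nabla(y)}\mu(x,z);
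\end{equation}
these formulas hold for every poset. Since $j\neq\hat0$, we have $\sum_{z\leq j}\mu(z,j)=0$. If $j\leq m$, this sum is $\alpha(m,j)$. If $j\swarrow m$, then $\Delta(m)\cap\Delta(j)=\Delta(j)\setminus\{j\}$, so $\alpha(m,j)=-\mu(j,j)=-1$. The statement about $\gamma$ is dual.
\end{proof}

Now let $L$ be any lattice, and fix $y\in L$. For $T\subseteq\Cov^\downarrow(y)$, let
\[y_T=y\wedge\bigwedge T.\]
Write $\Pop^\downarrow(y)$ for the smallest of these elements, obtained when $T=\Cov^\downarrow(y)$. Dually, let $\Pop^\uparrow(x)=x\vee\bigvee\Cov^\uparrow(x)$. The complex in the next proof is the dual of the antichain resolution of \cite{IM}.

\begin{proposition}\label{prop:koszul}
Let $x$ and $y$ be elements of a lattice $L$.
\begin{enumerate}
\item[\emph{(a)}] Suppose $\Ext^*(I_x,S_y)\neq0$. Then $\Pop^\downarrow(y)\leq x$. Moreover, for each $c\in\Cov^\downarrow(y)$, there exists $T\subseteq\Cov^\downarrow(y)$ such that $y_T\not\leq x$ and $y_T\wedge c\leq x$.
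\item[\emph{(b)}] If $T=\Cov^\downarrow(y)$ is the only subset with $y_T\leq x$, then $\Ext^*(I_x,S_y)$ is one-dimensional and lies in degree $|\Cov^\downarrow(y)|$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the complex
\[0\to S_y\to I_y\to\bigoplus_{|T|=1}I_{y_T}\to\bigoplus_{|T|=2}I_{y_T}\to\cdots,\]
whose maps between injectives are restriction maps with the usual simplicial signs. At an element $w<y$, it is the augmented cochain complex of the simplex on the nonempty set $\{c\in\Cov^\downarrow(y):w\leq c\}$. At $y$, it is an isomorphism $K\to K$. It vanishes at all other elements. Hence, it is an injective coresolution of $S_y$.

Applying $\Hom(I_x,-)$, we find that $\Ext^*(I_x,S_y)$ is the cohomology of a complex with basis
\[\mathcal T=\{T\subseteq\Cov^\downarrow(y):y_T\leq x\}.\]
Here, $T$ has degree $|T|$, and the differential is the signed sum of all ways to add one element. This proves (b).

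The family $\mathcal T$ is closed under taking supersets. If the cohomology is nonzero, then $\mathcal T$ is nonempty, so $\Pop^\downarrow(y)\leq x$. If $\mathcal T$ were also closed under deleting $c$, then signed deletion of $c$ would be a contracting homotopy. So there is a set $T\notin\mathcal T$ with $T\cup\{c\}\in\mathcal T$, which proves (a).
\end{proof}

\section{Semidistributive Lattices}\label{sec:SD}

The following proposition turns the nonvanishing of an Ext group into a relation between labels. It is the main step in the proofs of both \cref{thm:SD,thm:CU}.

\begin{proposition}\label{prop:labels}
Let $x$ and $y$ be elements of a semidistributive lattice $L$.
\begin{enumerate}
\item[\emph{(a)}] If $x=\Row_L(y)$, then $\Ext^*(I_x,S_y)$ and $\Ext^*(S_x,P_y)$ are both one-dimensional and lie in degree $|\Cov^\downarrow(y)|$.
\item[\emph{(b)}] Suppose $\Ext^*(I_x,S_y)\neq0$. For every $j\in\DD(y)$, there exists $u\in\UU(x)$ such that
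\begin{enumerate}
\item[\emph{(i)}] $y\not\leq\kappa(u)$;
\item[\emph{(ii)}] $\con(u)\subseteq\con(j)$;
\item[\emph{(iii)}] either $u=j$ or $u\notin\DD(y)$.
\end{enumerate}
\end{enumerate}
\end{proposition}
\begin{proof}
If $c$ and $c'$ are distinct lower covers of $y$, then $c'\vee c=y$, so $j_{c,y}\leq c'$. Since $j_{c,y}\not\leq c$, distinct lower covers have distinct labels, and
\begin{equation}\label{eq:independent}
y_T\leq c\quad\text{if and only if}\quad c\in T.
\end{equation}
Since $(j_{c,y})_*\leq c$, we also obtain
\begin{equation}\label{eq:below_pop}
j_*\leq\Pop^\downarrow(y)\quad\text{for all }j\in\DD(y).
\end{equation}

Suppose $x=\Row_L(y)$. By \eqref{eq:canonical}, $x$ is the meet of the elements $\kappa(j_{c,y})$. We have $y\wedge\kappa(j_{c,y})=c$, so $y\wedge x=\Pop^\downarrow(y)$. By \eqref{eq:independent}, the hypothesis of \cref{prop:koszul}(b) holds. This proves the first half of (a). The second half is dual, since $|\Cov^\uparrow(x)|=|\UU(x)|=|\DD(y)|=|\Cov^\downarrow(y)|$.

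For (b), write $j=j_{c,y}$, and choose $T$ as in \cref{prop:koszul}(a). Because $y_T\not\leq x$, it follows from \eqref{eq:canonical} that there exists $u\in\UU(x)$ such that $m=\kappa(u)$ satisfies $y_T\not\leq m$. This gives (i). Note that $y_T\wedge c\leq x\leq m$.

Let $\equiv$ be the congruence $\con(j)$. Then $y=c\vee j\equiv c\vee j_*=c$, so $y_T\equiv y_T\wedge c$. Joining with $m$ gives $m\vee y_T\equiv m$. As $m\vee y_T\geq m^*$, the congruence contracts $m$. Since $\con(m)=\con(u)$, this proves (ii).

Finally, suppose $u=j_{c',y}$ for some lower cover $c'$ of $y$. Then $y\wedge m=c'$. Hence, $y_T\not\leq c'$ and $y_{T\cup\{c\}}\leq c'$. By \eqref{eq:independent}, we have $c'=c$, so $u=j$. This proves (iii).
\end{proof}

\begin{proof}[Proof of \cref{thm:SD}]
Assume $L$ is semidistributive. If $x=\Row_L(y)$, then $I_x$ and $P_y$ are linked by \cref{prop:labels}(a). Conversely, suppose $I_x$ and $P_y$ are linked. \cref{prop:koszul}(a) and its dual give
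\[\Pop^\downarrow(y)\leq x\quad\text{and}\quad y\leq\Pop^\uparrow(x).\]
Let $j\in\DD(y)$, and choose $u\in\UU(x)$ as in \cref{prop:labels}(b). By (i) and \eqref{eq:canonical}, there exists $j'\in\DD(y)$ with $j'\not\leq\kappa(u)$. Using \eqref{eq:below_pop} and its dual, we find that
\[j'_*\leq\Pop^\downarrow(y)\leq x\leq\kappa(u)\quad\text{and}\quad j'\leq y\leq\Pop^\uparrow(x)\leq\kappa(u)^*.\]
Thus, $j'\leftrightarrow\kappa(u)$, so $u=j'\in\DD(y)$. Condition (iii) now forces $j=u\in\UU(x)$. We have shown that $\DD(y)\subseteq\UU(x)$. In the dual lattice, the downward labels of $x$ form the set $\kappa(\UU(x))$, and the upward labels of $y$ form the set $\kappa(\DD(y))$. Since linking is self-dual, the same argument gives $\UU(x)\subseteq\DD(y)$. Hence, $x=\Row_L(y)$.

This proves that (a) implies (b) and identifies the links. \cref{lem:euler} shows that (b) implies (c), and it gives $\Lambda=\rho$ when (a) holds. If (c) holds, then \cref{lem:arrow_entries} shows that no element of $\JJ_L$ or $\MM_L$ has two partners under $\leftrightarrow$. So $L$ is semidistributive by \cref{lem:arrows}(b).
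\end{proof}

\begin{proof}[Proof of \cref{thm:involution}]
The identity for distributive lattices is the main theorem of \cite{MTY}. For the converse, let $V=-C\rho$. If $(\rho C)^2$ is the identity, then $V=V^{-1}$. It follows from the definitions that $\Row_L(j)=\kappa(j)$ for $j\in\JJ_L$. Hence, for all $j,j'\in\JJ_L$,
\[\alpha(\kappa(j'),j)=V_{j,j'}=(V^{-1})_{j,j'}=\gamma(\kappa(j),j').\]

Suppose $j'\nearrow\kappa(j)$ and $j'\neq j$. The right-hand side is $-1$ by \cref{lem:arrow_entries}. We have $j'\vee\kappa(j)=\kappa(j)^*$, and $j$ is the least element with this property, so $j\leq j'_*\leq\kappa(j')$. The left-hand side is therefore $0$ by the same lemma, which is a contradiction.

It now follows from \cref{lem:arrows}(a) that $j'\not\leq z$ if and only if $z\leq\kappa(j')$. Consequently, the injective map $z\mapsto\Delta(z)\cap\JJ_L$ sends joins to unions. It also sends meets to intersections, so $L$ is distributive.
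\end{proof}

\section{Congruence Uniform Lattices}\label{sec:CU}

We first relate congruences to Coxeter pairs. Both the vectors $[I_x]$ and the vectors $[P_y]$ form bases of $\CC^R$. By \eqref{eq:expand}, a pair $(X,Y)$ is a Coxeter pair if and only if
\begin{equation}\label{eq:span}
\operatorname{span}\{[I_x]:x\in X\}=\operatorname{span}\{[P_y]:y\in Y\}.
\end{equation}
In this case, we also have $\gamma(x,y)=0$ for all $y\in Y$ and $x\notin X$. The second half of the next proof is Wille's correspondence between congruences and sets closed under the arrow relations \cite[Chapter~3]{GW99}; we include the short argument.

\begin{proposition}\label{prop:pair_to_congruence}
Let $(X,Y)$ be a Coxeter pair of a bounded poset $R$ with MacNeille completion $L$. There is a congruence of $L$ that contracts $j\in\JJ_L$ if and only if $j\notin Y$ and that contracts $m\in\MM_L$ if and only if $m\notin X$.
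\end{proposition}
\begin{proof}
\cref{lem:arrow_entries} yields two closure properties. If $j\in Y$ and $j\nearrow m$, then $m\in X$. If $m\in X$ and $j\swarrow m$, then $j\in Y$. For $z\in L$, let
\[\varphi(z)=\{j\in Y\cap\JJ_L:j\leq z\}\quad\text{and}\quad\psi(z)=\{m\in X\cap\MM_L:m\geq z\}.\]
Suppose $j\in\varphi(z)\setminus\varphi(z')$. By \cref{lem:arrows}(a), there exists $m\geq z'$ with $j\nearrow m$. Then $m\in\psi(z')\setminus\psi(z)$. Together with the dual argument, this shows that $\varphi$ and $\psi$ have the same fibers. Since $\varphi$ sends meets to intersections and $\psi$ sends joins to intersections, these fibers are the classes of a congruence. Finally, $\varphi(j)=\varphi(j_*)$ exactly when $j\notin Y$, and $\psi(m)=\psi(m^*)$ exactly when $m\notin X$.
\end{proof}

\begin{proof}[Proof of \cref{thm:congruence}]
One direction is \cref{prop:pair_to_congruence} with $R=L$. For the other, let $\theta$ be a congruence. Let $X$ be the set of maximum elements of its classes, and let $Y$ be the set of minimum elements. If $y\in Y$, $y\leq z$, and $z\equiv z'$ modulo $\theta$, then $y\equiv y\wedge z'$, so $y\leq z'$. Thus, $[P_y]$ is constant on each class. Dually, so is $[I_x]$ for $x\in X$. By counting dimensions, both sides of \eqref{eq:span} equal the space of functions that are constant on classes. Hence, $(X,Y)$ is a Coxeter pair. A join-irreducible element is the minimum of its class if and only if it is not contracted.
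\end{proof}

\begin{proposition}\label{prop:triangular_to_CU}
If a bounded poset has an essentially triangular Coxeter matrix, then its MacNeille completion is congruence uniform.
\end{proposition}
\begin{proof}
Choose enumerations satisfying \eqref{eq:triangular}. For each $i$, the sets $X_i=\{x_1,\ldots,x_i\}$ and $Y_i=\{y_1,\ldots,y_i\}$ form a Coxeter pair. Given distinct join-irreducible elements $j$ and $j'$ of the completion, some $Y_i$ contains exactly one of them. By \cref{prop:pair_to_congruence}, some congruence contracts exactly one of them, so $\con(j)\neq\con(j')$. The sets $X_i$ separate the meet-irreducible elements in the same way.
\end{proof}

For the converse, we need to construct the enumerations.

\begin{definition}\label{def:lex}
Let $L$ be a congruence uniform lattice. Choose a bijection $r\colon\JJ_L\to\{1,\ldots,|\JJ_L|\}$ such that $r(u)>r(j)$ whenever $\con(u)\subsetneq\con(j)$. For $E\subseteq\JJ_L$, let
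\[\wt(E)=\sum_{j\in E}2^{r(j)}.\]
The resulting \dfn{forcing-lexicographic order} lists the elements $x\in L$ by increasing $\wt(\UU(x))$.
\end{definition}

This is a total order because $\UU$ is injective. For the pentagon in \cref{exam:pentagon}, the choice $r(a)=1$, $r(c)=2$, $r(b)=3$ gives the order $1,c,b,0,a$ used in the table.

\begin{proposition}\label{prop:weight}
Let $x$ and $y$ be elements of a congruence uniform lattice $L$ with $x\neq\Row_L(y)$. If $\Ext^*(I_x,S_y)\neq0$, then $\wt(\UU(x))>\wt(\DD(y))$. If $\Ext^*(S_x,P_y)\neq0$, then $\wt(\UU(x))<\wt(\DD(y))$.
\end{proposition}
\begin{proof}
Assume $\Ext^*(I_x,S_y)\neq0$. The sets $\UU(x)$ and $\DD(y)$ are different. Let $j$ be the element of their symmetric difference for which $r(j)$ is largest. It suffices to show that $j\in\UU(x)$.

Suppose instead that $j\in\DD(y)\setminus\UU(x)$, and choose $u\in\UU(x)$ as in \cref{prop:labels}(b). Then $u\neq j$, so $u\notin\DD(y)$ by (iii). Hence, $u$ also belongs to the symmetric difference. By (ii) and congruence uniformity, we have $\con(u)\subsetneq\con(j)$. Therefore, $r(u)>r(j)$, contrary to the choice of $j$.

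The second statement is the first one applied to the dual lattice. Indeed, since $\con(\kappa(j))=\con(j)$, we may use the numbering $r\circ\kappa^{-1}$ there.
\end{proof}

\begin{proof}[Proof of \cref{thm:CU}]
Assume $L$ is congruence uniform. Let $x_1,\ldots,x_n$ be a forcing-lexicographic order, and let $y_i=\Row_L^{-1}(x_i)$, so that $\DD(y_i)=\UU(x_i)$. By \cref{prop:weight}, we have $\Ext^*(S_{x_i},P_{y_k})=0$ for $k<i$. By \cref{prop:labels}(a), the space $\Ext^*(S_{x_i},P_{y_i})$ is one-dimensional and lies in degree $|\Cov^\downarrow(y_i)|$. It follows from \eqref{eq:serre} that $\nu$ is perverse. Moreover,
\[(\rho C)_{x_k,x_i}=C_{y_k,x_i}=-\alpha(x_i,y_k).\]
The same two propositions show that this entry is $0$ for $k>i$ and $\pm1$ for $k=i$.

If $\nu$ is perverse, then its enumerations satisfy the second condition in \eqref{eq:triangular}, by \eqref{eq:serre}. So (b) implies (c) by \cref{lem:triangular}. \cref{prop:triangular_to_CU} shows that (c) implies (a). Finally, for any enumerations as in (b), \cref{lem:triangular} gives $\Lambda_{x_i,y_i}=1$. Hence, $x_i=\Row_L(y_i)$ by \cref{thm:SD}.
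\end{proof}

\section{General Posets}\label{sec:posets}

We now show that a Coxeter pair splits the Cartan matrix into two blocks, using row and column operations that are permitted for every linear extension at once.

\begin{proof}[Proof of \cref{thm:posets}]
Let $(X,Y)$ be a Coxeter pair. Write $e_z$ for the standard basis vectors of $\CC^R$ and $\langle\cdot,\cdot\rangle$ for the standard bilinear form. For $y\notin Y$, there is a vector
\[v_y=e_y+\sum_{w\in Y,\ w<y}a_we_w\]
such that $\langle[P_{w}],v_y\rangle=0$ for all $w\in Y$. Indeed, this condition says that the entries of $v_y$ on $\nabla(w)$ sum to zero. It is automatic if $w\not\leq y$, and for $w<y$, it determines $a_w$ from the coefficients of larger elements. By \eqref{eq:span}, we get
\[(Wv_y)_x=\langle[I_x],v_y\rangle=0\quad\text{for all }x\in X.\]
Let $B$ be the matrix whose column $y$ is $v_y$ for $y\notin Y$ and $e_y$ for $y\in Y$.

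Dually, for $x\notin X$, there is a vector $v'_x\in e_x+\operatorname{span}\{e_w:w\in X,\ w>x\}$ that is orthogonal to $[I_w]$ for all $w\in X$. By \eqref{eq:span}, it is orthogonal to the columns of $W$ indexed by $Y$. Let $B'$ be the matrix whose row $x$ is $v'_x$ for $x\notin X$ and $e_x$ for $x\in X$.

The matrix $B'WB$ vanishes on $X\times(R\setminus Y)$ and on $(R\setminus X)\times Y$. It is therefore the direct sum of two invertible blocks, one on $X\times Y$ and one on $(R\setminus X)\times(R\setminus Y)$. Both $B$ and $B'$ are upper-unitriangular with respect to any linear extension $\sigma$. Take a Bruhat decomposition of each block, with its rows and columns ordered by $\sigma$. Together, these give a Bruhat decomposition of $B'WB$, and hence of $W$, whose permutation sends $Y$ to $X$. This proves (a).

If $C$ is essentially triangular, choose enumerations satisfying \eqref{eq:triangular}. Applying (a) to each pair $(\{x_1,\ldots,x_i\},\{y_1,\ldots,y_i\})$ gives $\Ech_\sigma(y_i)=x_i$ for all $i$ and all $\sigma$. Now (b) follows from \cref{lem:triangular}.

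For (c), suppose $y$ is minimal in $R$, $x$ is maximal in $R$, and $y\leq x$. Then $\alpha(x,y)=\gamma(x,y)=1$ by \eqref{eq:mobius}, so $\Lambda_{x,y}=1$. Since $\Lambda$ is a permutation matrix, each minimal element lies below exactly one maximal element. The same is then true of every element of $R$, and comparable elements lie below the same maximal element. As $R$ is connected, it has a maximum. Dually, it has a minimum. \cref{lem:arrow_entries} and \cref{lem:arrows}(b) now show that the MacNeille completion is semidistributive. The last assertion is \cref{prop:triangular_to_CU}.
\end{proof}

\section{Auslander-Regular Algebras and Nakayama Algebras}\label{sec:algebras}

An algebra $A$ of finite global dimension is \dfn{Auslander-regular} if, for every $i$, the term of degree $i$ in the minimal injective coresolution of $A$ has projective dimension at most $i$. We use two facts about such algebras, both of which can be found in \cite{AR94}. First, the condition is left-right symmetric. Thus, a projective module in degree $i$ of the minimal resolution of an injective module has injective dimension at most $i$. Second, by \cite[Proposition~5.4]{AR94}, sending $I_x$ to the last term of its minimal projective resolution is a bijection onto the indecomposable projective modules, and its inverse sends $P_y$ to the last term of its minimal injective coresolution. This is the \dfn{Auslander--Reiten bijection}.

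A \dfn{linear Nakayama algebra} is an admissible quotient of the path algebra of $1\to2\to\cdots\to n$. For a vertex $x$, let $e(x)=\min(\pdim S_x,\pdim I_x)$. \dfn{Ringel's homological bijection} \cite{Rin21} sends $x$ to the vertex at the top of the $e(x)$-th syzygy of $S_x$ if $e(x)$ is odd, and of $I_x$ if $e(x)$ is even. It was identified with inverse echelonmotion in \cite{KKM}.

\begin{proof}[Proof of \cref{thm:algebras}]
Let $A$ be Auslander-regular. By the second fact above, modules that correspond under the Auslander--Reiten bijection are linked. Conversely, suppose $P_y$ occurs in degree $i$ of the resolution of $I_x$ and $I_x$ occurs in degree $k$ of the coresolution of $P_y$. Then
\[i\leq\pdim I_x\leq k\leq\idim P_y\leq i.\]
Hence, $i=\pdim I_x$, and $P_y$ is the last term.

Now let $A$ be a linear Nakayama algebra. The module $P_i$ has composition factors $i,i+1,\ldots,f(i)-1$ for a weakly increasing function $f$. Set $f(n+1)=n+1$. Write $[a,b)$ for the uniserial module with composition factors $a,\ldots,b-1$; its syzygy is $[b,f(a))$. Fix $x$, and write $I_x=[a,x+1)$. Define weakly increasing sequences by
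\[s_0=a,\quad t_0=x,\quad s_1=t_1=x+1,\quad s_{k+2}=f(s_k),\quad t_{k+2}=f(t_k).\]
Then $s_k=t_k$ for odd $k$, and $s_k\leq t_k$ for even $k$. Let $d=\pdim I_x$ and $p=\pdim S_x$. The minimal resolutions of $I_x$ and $S_x$ have terms $P_{s_0},\ldots,P_{s_d}$ and $P_{t_0},\ldots,P_{t_p}$, and
\[s_0<\cdots<s_{d+1}=s_{d+2},\qquad t_0<\cdots<t_{p+1}=t_{p+2}.\]

Fix $k\in\{0,\ldots,d\}$. We determine when $\Ext^*(S_x,P_{s_k})\neq0$ by applying $\Hom(-,P_{s_k})$ to the resolution of $S_x$. The resulting complex is one-dimensional in the degrees belonging to
\[E=\{i\in\{0,\ldots,p\}:s_k\leq t_i<s_{k+2}\}\]
and is zero in other degrees. If $i\in E$, then $t_{i+2}\geq s_{k+2}$, so $E$ consists of at most two consecutive integers. If there are two, the differential between them is an isomorphism. Thus, $I_x$ and $P_{s_k}$ are linked if and only if $|E|=1$.

If $i\leq p$ and $i<k$, then $t_i<s_k$. Indeed, $t_i<t_{i+1}\leq t_k=s_k$ when $k$ is odd, and $t_i\leq t_{k-1}=s_{k-1}<s_k$ when $k$ is even. In particular, $E$ is empty if $k>p$.

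Assume $k\leq p$. Then $k\in E$, since $t_k=s_k<s_{k+1}$ for odd $k$ and $s_k\leq t_k<t_{k+1}=s_{k+1}$ for even $k$. It remains to decide whether $k+1\in E$. For even $k$, this holds exactly when $k<p$ and $s_{k+1}<s_{k+2}$, that is, when $k<\min(p,d)$. For odd $k$, the condition $k<p$ gives $s_{k+1}\leq t_{k+1}<t_{k+2}=s_{k+2}$, so it implies both $k+1\in E$ and $k<d$. In either case, $k+1\in E$ if and only if $k<\min(p,d)$.

We conclude that $I_x$ is linked with $P_{s_k}$ exactly for $k=e(x)$. Because $s_k=t_k$ for odd $k$, the vertex $s_{e(x)}$ is the image of $x$ under Ringel's bijection.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

\subsection{Linking and Echelonmotion}
The linking matrix is the matrix of echelonmotion for semidistributive lattices, for posets with essentially triangular Coxeter matrices, and for linear Nakayama algebras. This follows from \cref{thm:SD,thm:posets,thm:algebras}, combined with \cite{DJMSSTW,KKM}. The three arguments are different.

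\begin{question}
Is every poset with a reciprocal incidence algebra echelon-independent, with echelonmotion given by its linking matrix?
\end{question}

\subsection{The Order Behind the Triangular Form}
Let $L$ be congruence uniform. By \cref{prop:weight}, the relations $y\preceq y'$ for $\Ext^*(I_{\Row_L(y')},S_y)\neq0$ generate a partial order on $L$. Unlike the forcing-lexicographic orders, it involves no choice of numbering.

\begin{problem}
Describe this partial order for weak orders and Cambrian lattices.
\end{problem}

\subsection{Beyond Semidistributivity}
For an arbitrary poset, the linking matrix is a signed substitute for rowmotion. It commutes with automorphisms, it is transposed when the poset is dualized, and it takes products of posets to Kronecker products. For the five-element lattice with three atoms, its entries are $-1$, $0$, $1$, and $4$.

\begin{problem}
Compute the linking matrices of geometric lattices and of face lattices of polytopes, and interpret their eigenvalues.
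\end{problem}

\end{document}
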